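# Hilbert cube manifold bundles over $C$-spaces: a proof by composing small moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valov and West characterized $Q$-manifold bundles over locally compact paracompact $C$-spaces by homological conditions on the fibres. We give a short proof. Its main step constructs two fibre-preserving self-maps of the total space, close to the identity and with disjoint images, as finite compositions of explicit local moves. The same construction shows that the base need not be locally compact.

## 1. Introduction

Spaces are Hausdorff, maps are continuous, $I=[0,1]$ and $Q=[-1,1]^{\mathbb N}$. Homology is singular, with integer coefficients, unless stated otherwise.

### Definitions

A space is a *$C$-space* [H, AG] if, for every sequence of open covers $\mathcal U_n$, there are families $\mathcal V_n$ of pairwise disjoint open sets such that $\mathcal V_n$ refines $\mathcal U_n$ and $\bigcup_n\mathcal V_n$ is a cover. Closed subspaces inherit this property.

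Following [TW, VW], a map $p:E\to B$ of paracompact spaces is a *trivial locally compact ANR-fibration* if, for some locally compact separable metric ANR $X$:

* $E$ is a closed subset of $X\times B$, and $p$ is the projection;
* there is a retraction $r(x,b)=(r_b(x),b)$ of $X\times B$ onto $E$;
* there is a fibre-preserving homotopy in $X\times B$ from $r$ to $r_c\times\mathrm{id}_B$, for some $c\in B$.

We identify $p^{-1}(b)$ with the ANR $E_b=r_b(X)\subset X$. The maps $r_b:X\to X$ are all homotopic to one another. Hence any $c$ serves in the last condition, and the restriction of $p$ over a nonempty closed set is again such a fibration.

A map of paracompact spaces is a *locally compact ANR-fibration* if it has this form over each member of an open cover of the base. A *$Q$-manifold bundle* is a locally trivial map whose fibres are $Q$-manifolds.

A metric space $F$ has the *disjoint disks property* if any two maps $I^2\to F$ can be approximated by maps with disjoint images. A closed set $A\subset F$ is a *homological $Z_n$-set* if $H_k(U,U\setminus A)=0$ for all open $U\subset F$ and all $k\le n$. A *homological $Z_n$-map* is a map whose image is such a set.

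### The theorem

**Theorem A** (Valov–West [VW, Theorem 3.5]). *Let $p:E\to B$ be a locally compact ANR-fibration with compact fibres, where $B$ is a paracompact locally compact $C$-space. Then $p$ is a $Q$-manifold bundle if and only if every fibre $F$ satisfies:*

1. *$F$ has the disjoint disks property;*
2. *for each $n\ge2$, the homological $Z_n$-maps are dense in $C(I^n,F)$.*

### Previous work

Toruńczyk [T] characterized $Q$-manifolds by general position. Daverman and Walsh [DW] gave a homological version. The characterization of a single $Q$-manifold by (1) and (2) is due to Karassev and Valov [KV].

Toruńczyk and West [TW] characterized $Q$-manifold bundles by *fibred* general position. General position in each fibre does not imply fibred general position over an arbitrary base [TW, §4]. The substance of Theorem A is that it does over a $C$-space.

The only earlier proof I know is that of [VW]. It has four stages:

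* Prove fibred general position for $E\times Q\to B$, using Čech–Stone compactifications, Michael's selection theorem and a Baire argument.
* Apply [TW] to trivialize $E\times Q\times[0,1)$ locally, and embed its fibre as an open subset of $Q$.
* Apply a selection theorem of Gutev and Valov to a family of $Z$-sets in a function space.
* Globalize by a second Baire argument, in the limitation topology, and apply [TW] again.

### What is new

We replace everything before that last application of [TW] by the direct construction in Section 2. It uses no auxiliary bundle, selection theorem or Baire argument, and it uses property $C$ only through its definition.

The idea is to separate *whole fibres* by self-maps, instead of perturbing two given families of disks. A move that separates the whole fibre from itself works whatever moves came before it. So all the moves can be chosen in advance and then composed. The device of fixing successively smaller scales before invoking property $C$ goes back to Haver [H].

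Theorem A is proved in Sections 2–4. Section 5, which is not needed for Theorem A, adapts the construction to prove a stronger statement.

**Theorem B.** *Theorem A holds for every paracompact $C$-space $B$, locally compact or not.*

### Results quoted

Besides textbook topology, we use three published theorems. None of them involves $C$-spaces.

**Stability** [AS]. *Every $Q$-manifold $F$ is homeomorphic to $F\times Q$.*

Let $F$ be a compact $Q$-manifold. Identify $F$ with $F\times Q$, and let $a_m^\pm$ replace the $m$-th coordinate $q_m$ of $Q$ by $\pm1$. Then:

$$a_m^+,a_m^-:F\to F\ \text{ have disjoint images and tend uniformly to }\mathrm{id}_F\text{ as }m\to\infty. \tag{S}$$

**Daverman–Walsh** [DW]. *Let $F$ be a compact metric ANR with the disjoint disks property. Suppose that any two classes $z_i\in H_{k_i}(U_i,V_i)$, $i=1,2$, where $V_i\subset U_i$ are open in $F$, are represented by relative cycles with disjoint supports. Then $F$ is a $Q$-manifold.*

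Their hypothesis is that $z_1,z_2$ have disjoint compact Čech carriers. The one above implies it: singular and Čech homology agree naturally on open pairs in an ANR, so the support of a representing cycle is a Čech carrier.

**Toruńczyk–West** ([TW, Theorem 2.3], in the form used in [VW]). *Let $p:E\to B$ be a locally compact ANR-fibration with compact fibres. Suppose that, for every $n$ and every open cover $\mathcal W$ of $E$, any two fibre-preserving maps $I^n\times B\to E$ are $\mathcal W$-close to fibre-preserving maps with disjoint images. Then $p$ is a $Q$-manifold bundle.*

## 2. Separating a fibration from itself

In this section, $p:E\to B$ is a trivial locally compact ANR-fibration whose fibres are compact $Q$-manifolds.

**Lemma 1.** *The map $p$ is closed. That is, every open $G\subset E$ containing $p^{-1}(c)$ contains $p^{-1}(U)$ for some open $U\ni c$.*

*Proof.* Choose an open set $W\subset X$ containing $E_c$ and having compact closure, and an open $U\ni c$, such that $E\cap(W\times U)\subset G$. Since $E$ is closed and $\partial W$ and $E_c$ are compact, we can shrink $U$ so that
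$$E_b\cap\partial W=\varnothing\quad\text{and}\quad r_b(E_c)\subset W\qquad(b\in U).$$
Let $b\in U$ and $x\in E_b$. As $r_b\simeq r_c$, there is a path in $X$ from $x=r_b(x)$ to $r_c(x)$. Its image under $r_b$ is a path in $E_b$ from $x$ to a point of $W$. This path misses $\partial W$, so $x\in W$. ∎

Embed $X$ as a closed subset of a normed space. Composing with a neighbourhood retraction onto $X$, extend all the $r_b$ to one open neighbourhood $O$ of $X$. Then $r_b(y)\in E_b$ is continuous in $(y,b)\in O\times B$. Distances within a fibre are measured by the norm.

An **$(\varepsilon,\delta)$-move** over an open set $U\subset B$ is a pair of fibre-preserving homotopies $h_t^+,h_t^-:p^{-1}(U)\to p^{-1}(U)$, $t\in I$, such that:

* $h_0^\pm=\mathrm{id}$, and each $h_t^\pm$ moves points by at most $\varepsilon$;
* $\operatorname{dist}\big(h_1^+(E_b),h_1^-(E_b)\big)\ge\delta$ for every $b\in U$.

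**Lemma 2.** *For every $c\in B$ and $\varepsilon>0$, there are $\delta>0$ and an $(\varepsilon,\delta)$-move over some open neighbourhood of $c$.*

*Proof.* By (S), choose $a^\pm:E_c\to E_c$ with disjoint images, so close to the identity that, for each $x\in E_c$, the segment $[x,a^\pm(x)]$ lies in $O$ and is mapped by $r_c$ into the open $\varepsilon$-ball about $x$. This is possible because $E_c$ is compact and is fixed pointwise by $r_c$. Let $3\delta$ be the distance between $a^+(E_c)$ and $a^-(E_c)$. For $x\in E_b$, put
$$h_t^\pm(x)=r_b\big((1-t)x+t\,a^\pm(r_c(x))\big)\in E_b .$$
Let $G$ be the set of $(x,b)\in E$ such that, for both signs:

* $h_t^\pm(x)$ is defined and $\|h_t^\pm(x)-x\|<\varepsilon$ for all $t\in I$;
* $\operatorname{dist}\big(h_1^\pm(x),a^\pm(E_c)\big)<\delta$.

The set $G$ is open because $I$ is compact. It contains $p^{-1}(c)$ by the choice of $a^\pm$. By Lemma 1, it contains $p^{-1}(U)$ for some open $U\ni c$. Over $U$, the formula defines an $(\varepsilon,\delta)$-move. ∎

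**Proposition 3.** *Let $B$ be a compact $C$-space and $\varepsilon>0$. There are fibre-preserving maps $g^+,g^-:E\to E$ that have disjoint images and move points by less than $\varepsilon$.*

*Proof.* Put $\varepsilon_1=\varepsilon/2$. Given $\varepsilon_n$, Lemma 2 and compactness provide $\delta_n>0$ and a finite open cover $\mathcal U_n$ of $B$ with an $(\varepsilon_n,\delta_n)$-move over each member. Put $\varepsilon_{n+1}=\frac14\min(\varepsilon_n,\delta_n)$. Then
$$\sum_{k\ge1}\varepsilon_k<\varepsilon,\qquad \sum_{k>n}\varepsilon_k\le\frac{\delta_n}{3}. \tag{$*$}$$

Property $C$ gives disjoint open families $\mathcal V_n$ refining $\mathcal U_n$, such that the sets $W_n=\bigcup\mathcal V_n$ cover $B$. By restriction, there is an $(\varepsilon_n,\delta_n)$-move over each member of $\mathcal V_n$. The members are open and disjoint, so these moves together form one $(\varepsilon_n,\delta_n)$-move $h^\pm_{n,t}$ over $W_n$.

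Finitely many sets $W_1,\dots,W_N$ cover $B$. Choose maps $\lambda_n:B\to I$, $n\le N$, with closed support in $W_n$ and with $\max_n\lambda_n\equiv1$. Let $g_n^\pm:E\to E$ equal $h^\pm_{n,\lambda_n(b)}$ on $E_b$ for $b\in W_n$, and the identity elsewhere. This map is continuous, preserves fibres, and moves points by at most $\varepsilon_n$. Set
$$g^\pm=g_N^\pm\circ\dots\circ g_1^\pm .$$
By $(*)$, these maps move points by less than $\varepsilon$.

Given $b\in B$, choose $n$ with $\lambda_n(b)=1$. The first $n-1$ factors map $E_b$ into itself. So after $n$ factors the two images of $E_b$ lie in $h^+_{n,1}(E_b)$ and $h^-_{n,1}(E_b)$, which are at least $\delta_n$ apart. By $(*)$, the remaining factors move each point by at most $\delta_n/3$ in total. Hence $g^+(E_b)\cap g^-(E_b)=\varnothing$. Both maps preserve fibres, so their images are disjoint. ∎

## 3. A single fibre

The next lemma is due to Karassev and Valov [KV] and is simply quoted in [VW]. For completeness we deduce it from the Daverman–Walsh theorem. The four-lemma step and the idea of moving simplices into homological $Z_n$-sets come from [DW] and [KV, §2].

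**Lemma 4.** *A compact metric ANR $F$ is a $Q$-manifold if and only if it satisfies (1) and (2).*

*Proof.* Let $F$ be a $Q$-manifold. Then (S) gives (1). Let $A$ be a closed subset of the face $\{q_m=1\}$, and let $U$ be open. Multiplying $q_m$ by $1-t$, for $t$ running over a short interval $[0,\tau]$, deforms any given relative cycle of $(U,U\setminus A)$ into $U\setminus A$. So $H_*(U,U\setminus A)=0$. Thus every $f:I^n\to F$ is the limit of the homological $Z_n$-maps $a_m^+\circ f$, which gives (2).

Conversely, assume (1) and (2), and let $z_i\in H_{k_i}(U_i,V_i)$ be as in the Daverman–Walsh theorem. We must find representatives with disjoint supports. Write $z_2=f_*(w)$, where $(P,P')$ is a finite simplicial pair, $f:(P,P')\to(U_2,V_2)$ is a map, and $w\in H_{k_2}(P,P')$. Fix $n\ge\max(2,k_1,\dim P)$. We use two observations.

(a) *If $A$ is a homological $Z_n$-set, $V\subset U$ are open and $k\le n$, then $H_k(U\setminus A,V\setminus A)\to H_k(U,V)$ is onto.*

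Indeed, for $Y=U$ and $Y=V$, the map $H_j(Y\setminus A)\to H_j(Y)$ is onto for $j\le n$ and injective for $j<n$. Apply the four lemma to the exact sequences of the two pairs.

(b) *For any simplex $\sigma$ of $P$, any map $f:P\to F$ can be approximated by maps $f'$ that send $\sigma$ into a homological $Z_n$-set.*

Indeed, $\sigma$ embeds as a retract of $I^n$. So by (2), $f|\sigma$ is approximated by maps $u$ into such sets. Take $f'=\rho\circ\big(f+(u-f|\sigma)\circ s\big)$, where $s:P\to\sigma$ is a retraction and $\rho$ is a neighbourhood retraction onto $F$ in a normed space.

We now treat the simplices of $P$ one at a time. Suppose $z_1$ has a representative $\zeta$ whose support misses $f(R)$, where $R$ is a subcomplex of $P$, initially empty. Choose a closed neighbourhood $N$ of $f(R)$ that misses this support, and let $\sigma$ be the next simplex.

By (b), choose $f'$ sending $\sigma$ into a homological $Z_n$-set $A$. Take it so close to $f$ that $f'(R)\subset N$ and $f'\simeq f$ as maps $(P,P')\to(U_2,V_2)$. Apply (a) to $\zeta$ in the open pair $(U_1\setminus N,V_1\setminus N)$. This gives a representative of $z_1$ that misses $N\cup A$, and therefore misses $f'(R\cup\sigma)$. Replace $f$ by $f'$ and $R$ by $R\cup\sigma$.

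At the end, $z_1$ has a representative missing $f(P)$, while $z_2=f_*(w)$ has one supported in $f(P)$. ∎

## 4. Proof of Theorem A

By Lemma 4, conditions (1) and (2) say exactly that every fibre is a $Q$-manifold. They are therefore necessary.

Assume that they hold. Local triviality can be checked over a small compact neighbourhood of each point of $B$. So we may assume that $B$ is a compact $C$-space and that $p$ is a trivial locally compact ANR-fibration. By Lemma 1, $p$ is closed with compact fibres, so $E$ is compact.

Let $\mathcal W$ be an open cover of $E$. The pairs of points that lie in a common fibre but in no common member of $\mathcal W$ form a compact subset of $E\times E$. On it, the distance is continuous and positive. Hence there is $\varepsilon>0$ such that any two points of a fibre at distance less than $\varepsilon$ lie in a common member of $\mathcal W$.

Take $g^\pm$ from Proposition 3. For any fibre-preserving maps $f^\pm:I^n\times B\to E$, the maps $g^\pm\circ f^\pm$ preserve fibres, are $\mathcal W$-close to $f^\pm$, and have disjoint images. By the Toruńczyk–West theorem, $p$ is a $Q$-manifold bundle. ∎

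## 5. Proof of Theorem B

Only sufficiency needs proof. Restricting to a small closed neighbourhood and using Lemma 4, we may assume that $p$ is as in Section 2 and that $B$ is a paracompact $C$-space.

We repeat the argument with positive continuous functions $\varepsilon,\delta$ on $B$ in place of constants. In the definition of a move, the bounds on $E_b$ are now $\varepsilon(b)$ and $\delta(b)$. The following fact replaces compactness.

**(P)** *Given an open cover $\{U_c\}$ of $B$ and numbers $d_c>0$, there is a continuous $d:B\to(0,\infty)$ such that the open sets $\{b\in U_c:d(b)<d_c\}$ still cover $B$.*

To see this, take a locally finite partition of unity $\{\varphi_c\}$ subordinate to $\{U_c\}$, and put $d=\frac12\sum_c d_c\varphi_c$. Given $b$, choose $c$ with the largest $d_c$ among those with $\varphi_c(b)>0$. Then $b\in U_c$ and $d(b)<d_c$.

*The tolerance.* Let $\mathcal W$ be an open cover of $E$. For each $c\in B$, cover $E_c$ by finitely many open balls $D(x_i,\rho_i)$, and choose an open $U_c\ni c$, such that each set $E\cap\big(D(x_i,2\rho_i)\times U_c\big)$ lies in a member of $\mathcal W$. By Lemma 1, shrink $U_c$ so that the balls $D(x_i,\rho_i)$ cover $E_b$ for all $b\in U_c$. Apply (P) with $d_c=\min_i\rho_i$. It gives a function $\varepsilon$ such that any two points of $E_b$ at distance less than $\varepsilon(b)$ lie in a common member of $\mathcal W$.

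*The moves.* Put $\varepsilon_1=\varepsilon/2$. Given $\varepsilon_n$, apply Lemma 2 at each $c$ to obtain an $(\varepsilon_n(c)/2,d_c)$-move over an open $U_c\ni c$, for some $d_c>0$. Shrink $U_c$ so that $\varepsilon_n>\varepsilon_n(c)/2$ on it. Then (P) gives a function $\delta_n$ and an open cover $\mathcal U_n$ with an $(\varepsilon_n,\delta_n)$-move over each member. Put $\varepsilon_{n+1}=\frac14\min(\varepsilon_n,\delta_n)$, so that $(*)$ holds pointwise. As before, property $C$ gives an open cover $\{W_n\}$ of $B$ with an $(\varepsilon_n,\delta_n)$-move over $W_n$.

*The composition.* Take a locally finite partition of unity $\{\varphi_n\}$ with $\operatorname{supp}\varphi_n\subset W_n$. Put $\lambda_n=\varphi_n/\max_k\varphi_k$, and define $g_n^\pm$ as before. Over a neighbourhood of any point of $B$, all but finitely many $g_n^\pm$ are the identity. Hence
$$g^\pm=\cdots\circ g_2^\pm\circ g_1^\pm$$
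are well-defined continuous maps. The estimates in Proposition 3 concern one fibre at a time, so they apply unchanged. Thus $g^+$ and $g^-$ preserve fibres, have disjoint images, and are $\mathcal W$-close to the identity. The Toruńczyk–West theorem now applies as in Section 4. ∎

## References

[AG] D. F. Addis and J. H. Gresham, *A class of infinite-dimensional spaces. Part I*, Fund. Math. 101 (1978), 195–205.

[AS] R. D. Anderson and R. Schori, *Factors of infinite-dimensional manifolds*, Trans. Amer. Math. Soc. 142 (1969), 315–330.

[DW] R. J. Daverman and J. J. Walsh, *Čech homology characterizations of infinite dimensional manifolds*, Amer. J. Math. 103 (1981), 411–435.

[H] W. E. Haver, *A covering property for metric spaces*, in: Topology Conference, Lecture Notes in Math. 375, Springer, 1974, 108–113.

[KV] A. Karassev and V. Valov, *Homological characterizations of $Q$-manifolds and $l_2$-manifolds*, arXiv:2012.00231.

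[T] H. Toruńczyk, *On CE-images of the Hilbert cube and characterization of $Q$-manifolds*, Fund. Math. 106 (1980), 31–40.

[TW] H. Toruńczyk and J. West, *Fibrations and bundles with Hilbert cube manifold fibers*, Mem. Amer. Math. Soc. 80 (1989), no. 406.

[VW] V. Valov and J. West, *On $Q$-manifolds bundles*, arXiv:2012.00237.
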